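\documentclass[reqno,centertags,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of Herr's bilinear estimate]
{A short proof of Herr's bilinear estimate for Benjamin-Ono type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the bilinear estimate by which Herr
obtained well-posedness of
$$u_t-|D|^{\alpha}u_x+uu_x=0,\qquad 1<\alpha<2,$$
in $H^s(\R)\cap\dot H^{-\omega}(\R)$ for
$$s>-\frac34(\alpha-1)\,\text{ and }\,\omega=1/\alpha-1/2.$$
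The estimate is derived from one pointwise inequality between weights, the
Cauchy-Schwarz inequality and a change of variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
This note concerns the initial value problem
\begin{equation}\label{eq:bo}
\begin{split}
u_t-|D|^{\alpha}u_x+uu_x&=0\quad\text{in }(-T,T)\times\R,\\
u(0)&=u_0,
\end{split}
\end{equation}
whose dispersion, for $1<\alpha<2$, lies between those of the Benjamin-Ono and
the Korteweg-de Vries equation.

Molinet, Saut and Tzvetkov \cite{MST01} showed that \eqref{eq:bo} cannot be
solved by Picard iteration in $H^s(\R)$. Herr \cite{H05,H07} proved that
iteration does work in $H^s(\R)\cap\dot H^{-\omega}(\R)$ if
$s>-\frac34(\alpha-1)$ and $\omega=\frac1\alpha-\frac12$. His result rests on a
bilinear estimate in weighted versions of Bourgain's spaces \cite{Bo93}. Later,
Herr, Ionescu, Kenig and Koch \cite{HIKK10} and Ai and Liu \cite{AL24} obtained
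well-posedness without the low frequency condition. They use gauge
transformations, which take the place of this estimate.

The purpose of this note is to simplify the proof of the bilinear estimate. The
argument in \cite{H05} combines the $L^4_tL^\infty_x$ Strichartz estimate, a
bilinear Strichartz estimate and its dual. It treats twelve regions, according to
the sizes of the frequencies and the position of the largest modulation, and
several of them are split further. Here we dominate the whole multiplier by a
single expression which is symmetric in the three interacting waves, see
\eqref{eq:pointwise}. Apart from the region of bounded frequencies, this takes
two cases: the lowest frequency belongs either to the product or to a factor. The
symmetric expression is then handled by one elementary integral. No linear
Strichartz estimate, dyadic decomposition or interpolation is needed, and no
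result from the literature is assumed. The proof also covers $\alpha=2$, where it
gives the estimate of Kenig, Ponce and Vega \cite{KPV96} for $s>-\frac34$.

The tools themselves are known. The reduction to a supremum of integrals is the
method of \cite{KPV96}, which we use in the symmetric form of Tao \cite{T01}; see
\cite{COS23} for a recent development. The change of variables is the one behind
the bilinear Strichartz estimates of Gr\"unrock \cite{G01} and Herr \cite{H05}.
Lemma \ref{lem:tri} is a non-dyadic counterpart of the block estimates of Tao
\cite{T01}, Ionescu and Kenig \cite{IK07} and Guo \cite[Section 3]{Gu12}. Guo
also cuts out a neighborhood of the stationary point, as we do. The product of
frequency and modulation, on which our majorant is built, occurs in such block
estimates, see e.g.\ \cite[Lemma C.1]{CG26}. The spaces, the subadditivity
\eqref{eq:S} of their weight and the resonance bound are taken from \cite{H05}.
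Our contribution is the inequality \eqref{eq:pointwise}, which replaces the case
analysis.

\section{Notation and Definition of the Spaces}\label{sect:not}
We write $\lb x\rb=1+|x|$, and $\widehat u$ is the space-time Fourier transform
of $u$. The constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $\alpha$
and on the exponents of the spaces. Throughout, $1<\alpha\le2$ and
\begin{equation}\label{eq:theta}
\omega=\frac1\alpha-\frac12,\qquad \theta=2\omega\in[0,1),
\qquad\text{so that}\quad\alpha\theta=2-\alpha.
\end{equation}
Let $\phi(\xi)=\xi|\xi|^\alpha$. For $\zeta=(\tau,\xi)\in\R^2$ put
$$
\lambda(\zeta)=\tau-\phi(\xi),\qquad
w_s(\zeta)=|\xi|^{-\omega}\lb\xi\rb^{s-\alpha\omega}
\lb|\tau|+|\xi|^{1+\alpha}\rb^{\omega}.
$$
Both $|\lambda|$ and $w_s$ are even functions of $\zeta$.

\begin{definition}[\cite{H05}]
For $s,b\in\R$, the space $X_{s,\omega,b}$ is obtained by completing
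$\mathcal S(\R^2)$ in the norm
$$\|u\|_{X_{s,\omega,b}}=\|w_s\lb\lambda\rb^b\,\widehat u\|_{L^2(\R^2)}.$$
\end{definition}

Interactions are described by the set
$$\Gamma=\{(\zeta_0,\zeta_1,\zeta_2)\in(\R^2)^3\mid\zeta_0+\zeta_1+\zeta_2=0\},
\qquad\zeta_j=(\tau_j,\xi_j).$$
It carries the measure $d\zeta_1d\zeta_2$, which is invariant under permutations
of the indices. We disregard the null set where $\xi_0\xi_1\xi_2=0$. On $\Gamma$
let
$$
\lambda_j=\lambda(\zeta_j),\qquad L_j=\lb\lambda_j\rb,\qquad
S_j=\lb|\tau_j|+|\xi_j|^{1+\alpha}\rb.
$$
By the triangle inequality,
\begin{equation}\label{eq:S}
S_j\sim L_j+\lb\xi_j\rb^{1+\alpha},\qquad S_0\lesssim S_1+S_2.
\end{equation}
We also need the following symmetric quantities:
\begin{align*}
n&=\min_j|\xi_j|, & P&=\lb n\rb^{1+\alpha}, & L&=L_0+L_1+L_2,\\
N&=\max_j|\xi_j|, & H&=nN^\alpha, & Q&=|\xi_0|L_0+|\xi_1|L_1+|\xi_2|L_2.
\end{align*}
Note that $Q\ge nL$. Since the frequencies add up to zero, their moduli are
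$n$, $N-n$ and $N$, with $n\le N/2$, and the largest one has the opposite sign to
the other two.

\section{Main Results}\label{sect:main}
The following is \cite[Theorem 3.1]{H05}, with the endpoint $\alpha=2$ and an
explicit range of exponents added.

\begin{theorem}\label{thm:bil}
Let $1<\alpha\le2$, $\omega=\frac1\alpha-\frac12$ and
$s\ge s_0>-\frac34(\alpha-1)$. Then there are $b'>-\frac12$ and
$b\in(\frac12,b'+1)$ such that
\begin{equation}\label{eq:bil}
\|\partial_x(u_1u_2)\|_{X_{s,\omega,b'}}\lesssim
\|u_1\|_{X_{s,\omega,b}}\|u_2\|_{X_{s_0,\omega,b}}
+\|u_1\|_{X_{s_0,\omega,b}}\|u_2\|_{X_{s,\omega,b}}
\end{equation}
for all $u_1,u_2\in\mathcal S(\R^2)$. More precisely, \eqref{eq:bil} holds
whenever $b>\frac12$ and $b'<-\frac12+\frac\delta2$, where
\begin{equation}\label{eq:delta}
\delta=\min\Big\{1-2\omega,\ \frac{2}{1+\alpha}
\Big(s_0+\frac34(\alpha-1)\Big)\Big\}>0.
\end{equation}
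\end{theorem}

The second assertion implies the first: take $b'=-\frac12+\frac\delta4$ and
$b=\frac12+\frac\delta8$.

\begin{remark}
In \cite{H05,H07}, the contraction principle turns \eqref{eq:bil} into local
well-posedness of \eqref{eq:bo} in $H^s\cap\dot H^{-\omega}$ with an analytic
flow map, and an a priori bound makes real valued solutions global for $s\ge0$.
We do not repeat these steps. They apply unchanged, because Theorem
\ref{thm:bil} admits every pair $(b,b')$ obtained in \cite{H05}. Indeed, there
$b'\le-\frac12+\frac\varepsilon3$ with
$0<\varepsilon\le\min\{s_0+\frac34(\alpha-1),\frac{\alpha-1}4\}$, and then
$\frac\varepsilon3<\frac\delta2$ for $1<\alpha<2$.
\end{remark}

\section{Preparatory Lemmata}\label{sect:prep}
The first lemma contains the only integral that has to be estimated.

\begin{lemma}\label{lem:tri}
Let $G=N^{\alpha-1}P^{-1/2}$. For $b>\frac12$ and nonnegative
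$f_0,f_1,f_2\in L^2(\R^2)$,
\begin{equation}\label{eq:tri}
\int_\Gamma(GQ)^{\frac12}\prod_{j=0}^2\frac{f_j(\zeta_j)}{L_j^b}
\lesssim\prod_{j=0}^2\|f_j\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q^{1/2}\le\sum_k|\xi_k|^{1/2}L_k^b$, and by symmetry it is enough to
treat the term $k=0$. By the Cauchy-Schwarz inequality on $\Gamma$,
$$
\int_\Gamma\frac{(|\xi_0|G)^{\frac12}}{L_1^bL_2^b}\prod_{j=0}^2f_j(\zeta_j)
\le\sup_{\zeta_0}I(\zeta_0)^{\frac12}\prod_{j=0}^2\|f_j\|_{L^2},
\qquad
I(\zeta_0)=\int_{\R^2}\frac{|\xi_0|G}{L_1^{2b}L_2^{2b}}\,d\zeta_1,
$$
where $\zeta_2=-\zeta_0-\zeta_1$. As $I$ is even, we may write
$$\xi_0=-2a,\qquad\xi_1=a+y,\qquad\xi_2=a-y\qquad\text{with }a>0.$$
Exchanging $\zeta_1$ and $\zeta_2$ shows that $y>0$ and $y<0$ contribute equally,
so let $y>0$. The map $(\tau_1,y)\mapsto(\lambda_1,\lambda_2)$ has a Jacobian of
modulus
\begin{align*}
J&=(1+\alpha)\big((a+y)^\alpha-|a-y|^\alpha\big)\\
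&\ge(a+y)^{\alpha-1}\big(a+y-|a-y|\big)\gtrsim N^{\alpha-1}\min\{a,y\}.
\end{align*}
It is injective, because $\lambda_1+\lambda_2$ does not depend on $\tau_1$ and
has $y$-derivative $-J<0$.

Put $A=a^{(\alpha-1)/2}$. If $y\ge a/2$, then
$|\xi_0|G\le2aN^{\alpha-1}\lesssim J$. If $y<a/2$, then $n\sim N\sim a$, so
$|\xi_0|G\lesssim A$ and $J\gtrsim A^2y$. Thus, for all $y>0$,
$$|\xi_0|G\lesssim J+A\chi_{(0,1/A)}(y).$$
We change variables in the first term and discard $L_2^{-2b}$ in the second. This
gives
$$
I(\zeta_0)\lesssim
\int_{\R^2}\frac{d\lambda_1d\lambda_2}{\lb\lambda_1\rb^{2b}\lb\lambda_2\rb^{2b}}
+A\int_0^{1/A}\!\!\int_\R\frac{d\lambda_1}{\lb\lambda_1\rb^{2b}}\,dy\lesssim1.
\qedhere
$$
\end{proof}

The second lemma is the usual resonance bound.

\begin{lemma}\label{lem:res}
On $\Gamma$ we have $L\gtrsim1+H\gtrsim P$.
\end{lemma}

\begin{proof}
Since $\tau_0+\tau_1+\tau_2=0$ and $\phi$ is odd,
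\begin{align*}
|\lambda_0+\lambda_1+\lambda_2|&=N^{1+\alpha}-(N-n)^{1+\alpha}-n^{1+\alpha}\\
&\ge N^{1+\alpha}-(N-n)N^\alpha-n(N/2)^\alpha\ge H/2.
\end{align*}
Moreover, $L\ge1$ and $H\ge n^{1+\alpha}$.
\end{proof}

\section{Proof of the bilinear estimate}\label{sect:proof}
Let $\delta$ be given by \eqref{eq:delta}, and put
$$r=-\frac34(\alpha-1)+\frac{1+\alpha}2\,\delta.$$
Then $r\le s_0$ and $\theta+\delta\le1$. By \eqref{eq:theta} we have
$2r-\alpha\theta=(1+\alpha)(\delta-\frac12)$, that is,
\begin{equation}\label{eq:w}
w_r(\zeta_j)^2=\Big(\frac{S_j}{|\xi_j|}\Big)^{\theta}
\big(\lb\xi_j\rb^{1+\alpha}\big)^{\delta-\frac12}.
\end{equation}
We claim that on the part of $\Gamma$ where $|\xi_1|\le|\xi_2|$,
\begin{equation}\label{eq:pointwise}
M:=\frac{|\xi_0|^2\,w_r(\zeta_0)^2\,L_0^\delta}{w_r(\zeta_1)^2\,w_r(\zeta_2)^2}
\lesssim N^{\alpha-1}P^{-\frac12}Q=GQ.
\end{equation}

Let us first deduce the theorem. Lowering $b$ strengthens \eqref{eq:bil}, so we
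may assume $b+b'\le\frac\delta2$. By duality we have to bound
$$
\int_\Gamma|\xi_0|\,w_s(\zeta_0)L_0^{b'}f_0(\zeta_0)\,
|\widehat u_1(\zeta_1)|\,|\widehat u_2(\zeta_2)|
$$
for $f_0\ge0$ with $\|f_0\|_{L^2}=1$. The right hand side of \eqref{eq:bil} is
symmetric in $u_1,u_2$, so we may restrict the integral to $|\xi_1|\le|\xi_2|$.
There $\lb\xi_0\rb^{s-r}\lesssim\lb\xi_1\rb^{s_0-r}\lb\xi_2\rb^{s-r}$. With
$f_1=w_{s_0}\lb\lambda\rb^b|\widehat u_1|$ and
$f_2=w_s\lb\lambda\rb^b|\widehat u_2|$, the integrand is therefore at most a
constant times $M^{1/2}\prod_jf_j(\zeta_j)L_j^{-b}$. By \eqref{eq:pointwise} and
Lemma \ref{lem:tri}, the integral is
$\lesssim\|u_1\|_{X_{s_0,\omega,b}}\|u_2\|_{X_{s,\omega,b}}$, as required.

It remains to prove \eqref{eq:pointwise}. Let $S=\min\{S_1,S_2\}$, so that
$S_0/(S_1S_2)\lesssim1/S\le1$ by \eqref{eq:S}. If $N\le1$, then $P\sim1$ and
\eqref{eq:w} gives
$$
M\lesssim|\xi_0|^{2-\theta}|\xi_1\xi_2|^\theta L_0^\delta
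\le N^{1+\theta}|\xi_0|L_0\le N^{\alpha-1}Q.
$$
From now on let $N\ge1$. Since $|\xi_1|\le|\xi_2|$, there are two cases.

\medskip
\noindent\emph{Case 1: $n=|\xi_0|$.}
For $j=1,2$ we have $|\xi_j|\sim N$ and $S_j\gtrsim N^{1+\alpha}$, hence
$w_r(\zeta_j)\gtrsim N^r$. By \eqref{eq:S} and Lemma \ref{lem:res},
$S_0\sim L_0+P\lesssim L$, and $L^{\theta+\delta}\lesssim LH^{\theta+\delta-1}$
because $\theta+\delta\le1$. Therefore
$$
M\lesssim n^{2-\theta}P^{\delta-\frac12}L^{\theta+\delta}N^{-4r}
\lesssim nL\,P^{-\frac12}\Big(\frac nH\Big)^{1-\theta}(HP)^\delta N^{-4r}.
$$
Now $nL\le Q$ and $(n/H)^{1-\theta}=N^{-2(\alpha-1)}$. Finally,
$H,P\lesssim N^{1+\alpha}$ gives $(HP)^\delta N^{-4r}\lesssim N^{3(\alpha-1)}$,
and \eqref{eq:pointwise} follows.

\medskip
\noindent\emph{Case 2: $n=|\xi_1|$.}
Here $|\xi_0|\sim|\xi_2|\sim N$, so $q:=Q/N\gtrsim L_0+L_2\ge1$. We make two
observations.
\begin{enumerate}
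\item \emph{Both $q$ and $S$ are $\gtrsim P$.} For $S$ this follows from
\eqref{eq:S}. For $q$ it follows from $q\gtrsim1$ and
$q\ge nL/N\gtrsim n^2N^{\alpha-1}\ge n^{1+\alpha}$.
\item \emph{The larger of $q$ and $S$ is $\gtrsim H$.} Indeed,
$q+S_1\gtrsim L\gtrsim H$ and $S_2\gtrsim N^{1+\alpha}\ge H$.
\end{enumerate}
Together they give $qS\gtrsim PH$. By \eqref{eq:w} and the identity
$N^2n^\theta=N^\alpha H^\theta$,
$$
M\lesssim N^\alpha P^{\frac12-\delta}\Big(\frac HS\Big)^\theta L_0^\delta
\lesssim N^\alpha P^{\frac12}\Big(\frac qP\Big)^{\theta+\delta}
\lesssim N^\alpha P^{-\frac12}q=GQ,
$$
where the last inequality uses $q\gtrsim P$ and $\theta+\delta\le1$. This proves
\eqref{eq:pointwise}, and with it Theorem \ref{thm:bil}. \hfill\qed

\end{document}
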